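\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ESD}{\operatorname{ESD}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathsf{T}}

\title{The level density of the embedded Gaussian ensembles}
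\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The embedded Gaussian ensembles describe $m$ fermions or bosons in $\ell$ levels
with a random $k$-body interaction. We determine all limits of their empirical
spectral distributions, in the unitary and orthogonal classes. Put $h=\ell-m$ for
fermions and $h=\ell-1$ for bosons. If $m,h\to\infty$ at arbitrary relative
rates, the limit is $q$-Gaussian with
$q=\lim\exp(-k^2\ell/(m(\ell\mp m)))$. The remaining sequences fall into five
cases. For bosons in a fixed number of levels with $k$ proportional to $m$, the
moments of the limit are sums of inverse powers of determinants, and the law is
not $q$-Gaussian. The density is self-averaging exactly when $k+h\to\infty$. For
fermions in the unitary class, we also show that there are no outlying
eigenvalues once $k$ is slightly beyond the transition to the semicircle. The
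main step is a concentration estimate for the Casimir operator on products of
independent interactions.
\end{abstract}

\maketitle

\section{Introduction}

Place $m$ identical particles in $\ell$ levels, and let $A_I^*$ create the
normalized $k$-particle occupation state $I$. The embedded Gaussian ensemble of
Mon and French~\cite{MF} is the Hamiltonian
\[
  H=\Lambda^{-1/2}\sum_{I,J}v_{IJ}A_I^*A_J
\]
on the $m$-particle space, where $v$ is a GUE or GOE matrix and $\Lambda$ fixes
the scale. For $k=m$ this is the GUE or GOE, and the empirical spectral
distribution (ESD) is asymptotically semicircular. For fixed $k$ and a dilute gas
of many particles it is Gaussian. Which laws occur for general $(k,m,\ell)$, and
when does a single sample display them?

The shape of the density and its ergodicity are two of the four central questions
listed by Benet and Weidenm\"uller~\cite{BW}. Much of what is known comes from
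low moments. Benet, Rupp and Weidenm\"uller~\cite{BRW} found the fourth moment
for fermions and the semicircle for fixed $m<2k$. Asaga et al.~\cite{ABRW}
treated bosons and showed that ergodicity fails when $m\to\infty$ with $k,\ell$
fixed. Moments up to order eight in the dilute limit are in~\cite{MF,SM}. From
these and from numerical evidence, Vyas and Kota~\cite{VK} proposed that the
density is $q$-Gaussian for both statistics, as Erd\H{o}s and
Schr\"oder~\cite{ES} had proved for quantum spin glasses.

The closest earlier work is that of Tall and Tomsovic~\cite{TT}. They derive all
averaged $q$-Gaussian moments when $m/\ell$ and $k^2/m$ are fixed; see
also~\cite{BNR}. Their derivation retains the highest tensor ranks in a product
of interactions and does not estimate the remainder. For dense bosons,
$m/\ell\to\infty$, the recent survey~\cite{KCV} records the $q$-Gaussian form as
an expectation supported by numerics.

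We answer both questions for every sequence of parameters. Let $h=\ell-m$ for
fermions and $h=\ell-1$ for bosons, so that the dimension is $\binom{m+h}m$ in
both cases. When $m$ and $h$ both diverge, the limit is $q$-Gaussian with
$q=\lim e^{-\lambda}$, where
\[
  \lambda=\frac{k^2\ell}{m(\ell-m)}\quad\text{(fermions)},
  \qquad
  \lambda=\frac{k^2\ell}{m(\ell+m)}\quad\text{(bosons)}.
\]
No relation between $m$ and $\ell$ is required. In particular, the $q$-Gaussian
form holds for dense bosons with $\ell\to\infty$, and their transition occurs at
$k\asymp m/\sqrt\ell$. If $\ell$ is fixed and $k/m\to\alpha\in(0,1)$, the
$q$-Gaussian form is false.

\subsection{Crossing a product of interactions}

Wick's formula writes a moment of $H$ as a sum over chord diagrams. A chord
acts on the word it encloses by the map $\Phi(Y)=\E[HYH]$. As in~\cite{TT}, the
aim is to show that
\begin{equation}
  \Phi(X_1\cdots X_r)\approx q^rX_1\cdots X_r
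  \label{eq:aim}
\end{equation}
for independent copies $X_i$ of $H$. The highest tensor ranks do not always
dominate. For bosons with $\ell\ll k\ll m$, a typical component of a $k$-body
interaction has tensor rank about $\sqrt{k\ell}$, far below $k$.

We work instead with the Casimir operator $\Delta$ of $U(\ell)$, acting on
matrices by conjugation. The map $\Phi$ is an explicit polynomial in $\Delta$.
Under the spectral measure defined by $H$, the relative variance of $\Delta$ is
at most $1/h$, for all parameters. A duality with the one-body and two-body
ensembles carries this concentration over to products, and proves
\eqref{eq:aim} in $L^2$.

\subsection{The other limits and the edge}

For bosons with $h$ fixed, $\Delta$ does not concentrate. If $k\to\infty$ with
$k/(m-k)\to\beta<\infty$, then $\Phi$ is close to conjugation by a Brownian
motion on $U(\ell)$. A chord diagram $\pi$ becomes a product of group
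commutators, and its value tends to
\[
  \det(I+\beta K_\pi)^{-h},
\]
where $K_\pi$ is its signed crossing matrix. The other boundary cases are more
familiar. A bounded number of particles or holes leads to sums of partly free,
partly commuting semicircular variables, as in~\cite{MF,SM,CC}. Bosons with $k$
and $\ell$ fixed have a classical limit~\cite{Simon}.

Weak convergence does not locate the ground state. For that we bound high moments
by a creation operator on a Fock space, an approach used for the SYK model
in~\cite{BKM}. The error is a norm measuring one crossing, in the spirit
of~\cite{BBH}. For fermions, every eigenvalue of the relevant operator has
multiplicity at least the dimension of the $m$-particle space. Its norm is
therefore bounded through a single chord diagram.

Sections~\ref{sec:multipoles}--\ref{sec:casimir} contain the estimates, and
Section~\ref{sec:proof} proves the $q$-Gaussian law. The boundary cases and the
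extreme eigenvalues are treated after that.

\section{Model and main theorems}

Put $\eps=1$ for bosons and $\eps=-1$ for fermions. Let $V_n$ be
$\operatorname{Sym}^n\C^\ell$ or $\bigwedge^n\C^\ell$ accordingly, and let
$d_n=\dim V_n$. We assume $1\le k\le m$ and $h\ge1$, and write
\[
  d=d_m=\binom{m+h}m,\qquad
  \Lambda=\binom mk^2\frac{d_m}{d_{m-k}},\qquad
  \lambda=\frac{k^2\ell}{m(\ell+\eps m)}.
\]
Let $v$ be a GUE matrix on $V_k$ with $\E|v_{IJ}|^2=1$. The unitary and
orthogonal ensembles on $V_m$ are
\[
  H=\Lambda^{-1/2}\sum_{I,J}v_{IJ}A_I^*A_J,
  \qquad H^{\mathrm O}=\frac{H+H^\T}{\sqrt2}.
\]
Transposes are taken in the occupation basis, so $H^{\mathrm O}$ is obtained by
replacing $v$ with a GOE matrix. Limits are taken along sequences of parameters
$(k,m,\ell)$ with the statistics fixed.

Let $\mathcal P_p$ be the set of pairings of $\{1,\ldots,2p\}$. We call the pairs
chords and number them by their left endpoints. For $\pi\in\mathcal P_p$, let
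$\cro(\pi)$ be the number of crossings. Let $K_\pi$ be the antisymmetric
$p\times p$ matrix whose $(c,c')$ entry, for $c<c'$, is $1$ if the two chords
cross and $0$ otherwise. The $q$-Gaussian law $\nu_q$, $0\le q\le1$, is the
symmetric law with even moments $\sum_{\pi\in\mathcal P_p}q^{\cro(\pi)}$;
see~\cite{ISV}. Thus $\nu_0$ is the semicircle law on $[-2,2]$ and $\nu_1$ is the
standard Gaussian law.

\begin{theorem}
\label{thm:main}
Suppose that $\min(m,h)\to\infty$ and $e^{-\lambda}\to q\in[0,1]$. Then $\ESD(H)$
and $\ESD(H^{\mathrm O})$ converge weakly in probability to $\nu_q$.
\end{theorem}

Two further families of symmetric laws are needed. For $0\le\beta<\infty$, let
$\mu_{h,\beta}$ have even moments
\begin{equation}
  \sum_{\pi\in\mathcal P_p}\det(I+\beta K_\pi)^{-h},
  \label{eq:det-moments}
\end{equation}
and put $\mu_{h,\infty}=\nu_0$. Given weights $\omega(F)\ge0$ on the nonempty
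subsets of a finite set, let $\kappa_\omega$ have even moments
\[
  \sum_{\pi\in\mathcal P_p}\ \sum_{F_1,\ldots,F_p}\omega(F_1)\cdots\omega(F_p),
\]
where the inner sum requires $F_c\cap F_{c'}=\varnothing$ whenever $c$ and $c'$
cross. In the cases used below, the proofs show that these laws exist and are
determined by their moments.

\begin{theorem}[Boundary cases]
\label{thm:boundary}
The following limits hold in both symmetry classes. In \textup{(i)--(iii)} the
convergence is weak in probability.
\begin{enumerate}
\item[(i)] If $k,m$ are fixed and $\ell\to\infty$, the ESD tends to
$\kappa_\omega$, where $\omega$ is the uniform probability on the $k$-subsets of
$[m]$.
\item[(ii)] For bosons with $h$ fixed, $k\to\infty$ and
$k/(m-k)\to\beta\in[0,\infty]$, it tends to $\mu_{h,\beta}$.
\item[(iii)] For fermions with $h$ fixed and $k\to\infty$, it tends to $\nu_0$.
\item[(iv)] For bosons with $k,h$ fixed and $m\to\infty$, and for each fixed
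value $v$ of the GUE or GOE matrix, it tends to the law of
$\langle u^{\otimes k},vu^{\otimes k}\rangle$, where $u$ is uniform on the unit
sphere of $\C^\ell$.
\item[(v)] For fermions with $k,h$ fixed and $m\to\infty$, it tends in
distribution to a random translate of $\kappa_\omega$, where
\[
  \omega(F)=\binom k{|F|}\Big/\binom{h+k}k,\qquad
  \varnothing\ne F\subseteq[h].
\]
The translation is centered Gaussian. Its variance is $\binom{h+k}k^{-1}$ in the
unitary class and twice this in the orthogonal class.
\end{enumerate}
\end{theorem}

Every sequence with $d\to\infty$ has a subsequence covered by
Theorem~\ref{thm:main} or Theorem~\ref{thm:boundary}. The classification is
therefore complete.

\begin{corollary}[Ergodicity]
\label{cor:ergodic}
In either symmetry class, the variance of $\int f\,d\ESD$ tends to zero for every
Lipschitz function $f$ if and only if $k+h\to\infty$.
\end{corollary}

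\begin{theorem}[Extreme eigenvalues]
\label{thm:edge}
Consider fermions in the unitary class. If $d\to\infty$ and
$\min(\lambda,h)\ge300\log\log d$, then the smallest and largest eigenvalues of
$H$ converge in probability to $-2$ and $2$.
\end{theorem}

\begin{remark}
\label{rem:laws}
(i) At half filling, the hypothesis of Theorem~\ref{thm:edge} holds for
$k\ge C\sqrt{m\log m}$ with an absolute constant $C$. By Theorem~\ref{thm:main},
the semicircle itself requires $k/\sqrt m\to\infty$.

(ii) For $0<\beta<\infty$, the law $\mu_{h,\beta}$ is not $q$-Gaussian. Its
fourth moment would force $q=(1+\beta^2)^{-h}$. Its sixth moment is
\[
  5+6(1+\beta^2)^{-h}+3(1+2\beta^2)^{-h}+(1+3\beta^2)^{-h},
\]
which is strictly larger than $5+6q+3q^2+q^3$.

(iii) For $h=1$ and $\beta\le1$, the Gaussian integrals behind
\eqref{eq:det-moments} also occur for the lowest Landau level in a Gaussian
random potential~\cite{BBL}. The value $\beta=1$, that is $k\sim m/2$,
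corresponds to the white-noise case solved by Wegner~\cite{Wegner}. This
connection is not used below.
\end{remark}

\section{The multipole decomposition}
\label{sec:multipoles}

The decomposition and the eigenvalues in this section are
known~\cite{CFT,BRW,ABRW}. We derive them in a product form that covers both
statistics.

Write $\tr$ for the normalized trace on $\End(V_n)$, and put
$\langle X,Y\rangle=\tr X^*Y$ and $\|X\|^2=\langle X,X\rangle$. The symbol $\Tr$
denotes an unnormalized trace. Let $a_i$ be the annihilation operators and
$E_{ij}=a_i^*a_j$. On $V_n$ we have
\[
  \sum_{i,j}E_{ij}E_{ji}=C_n:=n\bigl(\ell+\eps(n-1)\bigr),
  \qquad \frac{d_n}{d_{n-1}}=\frac{C_n}{n^2}.
\]
The group $U(\ell)$ acts on $\End(V_n)$ by conjugation, with Casimir operator
\[
  \Delta Y=\frac12\sum_{i,j}[E_{ij},[E_{ji},Y]]
  =C_nY-\sum_{i,j}E_{ij}YE_{ji}.
\]
By Pieri's rule~\cite{FH}, $\End(V_n)=\bigoplus_b\M_b$, where $0\le b\le n$ for
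bosons and $0\le b\le\min(n,\ell-n)$ for fermions. The multipoles $\M_b$ are
irreducible and pairwise inequivalent. Their highest weights are
$(b,0,\ldots,0,-b)$ for bosons and $(1^b,0,\ldots,0,(-1)^b)$ for fermions, and
\[
  \Delta|_{\M_b}=C_b,\qquad D_b:=\dim\M_b=d_b^2-d_{b-1}^2,\qquad d_{-1}=0.
\]
Adjoints and transposes commute with $\Delta$, so they preserve each $\M_b$. We
write $Y_b$ for the component of $Y$ in $\M_b$.

Define the unital equivariant map $\iota\colon\End(V_{n-1})\to\End(V_n)$ by
$\iota(X)=n^{-1}\sum_ia_i^*Xa_i$. Its adjoint is
$\iota^*(Y)=(n/C_n)\sum_ja_jYa_j^*$, and hence $\iota\iota^*=1-\Delta/C_n$ on
$\End(V_n)$. Let $\iota_j\colon\End(V_j)\to\End(V_m)$ be the composite of these
maps. Since $\iota$ commutes with $\Delta$,
\begin{equation}
  \iota_j\iota_j^*=\prod_{n=j+1}^m\Bigl(1-\frac\Delta{C_n}\Bigr).
  \label{eq:iota}
\end{equation}

\begin{lemma}
\label{lem:channel}
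The map $\Phi(Y)=\E[HYH]$ and the covariance operator $\Gamma$, defined by
$\langle Y,\Gamma Y\rangle=\E|\langle Y,H\rangle|^2$, are
\begin{equation}
  \Phi=\prod_{n=m-k+1}^m\Bigl(1-\frac\Delta{C_n}\Bigr),
  \qquad
  \Gamma=\frac1{Z_k}\prod_{n=k+1}^m\Bigl(1-\frac\Delta{C_n}\Bigr),
  \label{eq:products}
\end{equation}
where
\begin{equation}
  Z_k=\frac{d_kd_m}{d_{m-k}}
  =\binom{h+k}k\binom{m+h}k\Big/\binom mk.
  \label{eq:Z}
\end{equation}
In particular, $\E H^2=1$ and $\Tr\Gamma=1$.
\end{lemma}

\begin{proof}
Iterating the definition of $\iota$ gives
\[
  \iota_{m-k}(X)=\binom mk^{-1}\sum_IA_I^*XA_I,
  \qquad
  \iota_{m-k}^*(Y)=\frac{d_{m-k}}{d_m}\binom mk^{-1}\sum_JA_JYA_J^*.
\]
Since $\Phi(Y)=\Lambda^{-1}\sum_{I,J}A_I^*A_JYA_J^*A_I$, we obtain
$\Phi=\iota_{m-k}\iota_{m-k}^*$.

Next, $\sum_ia_i^*A_I^*A_Ja_i=(n-k)A_I^*A_J$ on $V_n$. Therefore
$\iota_k(|I\rangle\langle J|)=\binom mk^{-1}A_I^*A_J$, and
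\begin{equation}
  H=(d_{m-k}/d_m)^{1/2}\,\iota_k(v).
  \label{eq:H-iota}
\end{equation}
The covariance operator of $v$ is $d_k^{-1}$ times the identity. Hence
$\Gamma=Z_k^{-1}\iota_k\iota_k^*$, and \eqref{eq:iota} gives both formulas.
Finally, $\Tr\Gamma=\E\tr H^2=\tr\Phi(1)=1$.
\end{proof}

Let $\theta_b$ and $\gamma_b$ be the eigenvalues of $\Phi$ and $\Gamma$ on
$\M_b$, and put
\[
  w_b=\E\|H_b\|^2=D_b\gamma_b,\qquad
  s=\sum_{n=m-k+1}^m\frac1{C_n},\qquad
  Q=\sum_bw_b\theta_b.
\]
For every multipole $b$ of $\End(V_m)$ and $b\le n\le m$ we have $C_b\le C_n$.
For fermions this follows from $C_n-C_b=(n-b)(\ell+1-n-b)$. Thus in each product
in \eqref{eq:products}, either one factor vanishes on $\M_b$ or all factors lie
in $[0,1]$. Consequently,
\begin{equation}
  0\le\theta_b\le e^{-sC_b},\qquad 0\le\gamma_b\le\gamma_0=1/Z_k,
  \label{eq:basic}
\end{equation}
and $\theta_b$ is nonincreasing in $b$ and in $k$. Also $w_b=0$ for $b>k$. For
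fermions, with $(x)_b=x(x-1)\cdots(x-b+1)$, the products telescope to
\begin{equation}
  w_b=\frac{D_b}{Z_k}\,\frac{(k)_b\,(h)_b}{(m)_b\,(\ell-k)_b},
  \qquad
  \theta_1=\Bigl(1-\frac km\Bigr)\frac h{h+k}.
  \label{eq:fermion-weights}
\end{equation}

\section{Chord diagrams for invariant Gaussian matrices}
\label{sec:chords}

In this section $H$ denotes any \emph{invariant Gaussian matrix}
$\sum_b\sqrt{\gamma_b}\,G_b$, where the $G_b$ are independent standard Gaussian
vectors in the Hermitian parts of the spaces $\M_b$. The embedded unitary
ensemble is of this form by Lemma~\ref{lem:channel}. The law of $H$ is invariant
under $U(\ell)$ and under transposition, and $\E H^2$ is a scalar by Schur's
lemma. We assume that $\E H^2\le1$ and put $\delta=\max_b\gamma_b$.

For $\pi\in\mathcal P_p$, place an independent copy $X_c$ of $H$ at both ends of
each chord $c$. Let $\val(\pi)$ be the expected normalized trace of the resulting
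word. Wick's formula states that
\[
  \E\tr H^{2p}=\sum_{\pi\in\mathcal P_p}\val(\pi).
\]

Write $H=\sum_a\xi_aT_a$ with independent standard real Gaussians $\xi_a$. The
row and column operators formed from the $T_a$ are contractions, because
$\sum_aT_a^2\le1$. The expected word is a product of such operators, with one
auxiliary space for each chord. Hence $|\val(\pi)|\le1$, a case of Buchholz's
inequality~\cite{Buchholz}, and $\E\tr H^{2p}\le(2p-1)!!$. H\"older's inequality
now gives
\begin{equation}
  \E\|W\|^2\le(2L-1)!!
  \label{eq:word}
\end{equation}
for every product $W$ of $L$ factors, each unitary or distributed as $H$. The
factors need not be independent.

For a set $\tau$ of chords, define $\val(\pi,\tau)$ in the same way, with
$X_c^\T$ at the right end of each $c\in\tau$. We call these chords twisted. Since
$H^\T$ and $H$ have the same law,
\begin{equation}
  \E\tr(H^{\mathrm O})^{2p}=\sum_{\pi\in\mathcal P_p}\sum_\tau\val(\pi,\tau).
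  \label{eq:orthogonal-wick}
\end{equation}

\begin{lemma}
\label{lem:twisted}
If $\tau\ne\varnothing$, then $|\val(\pi,\tau)|\le c_p\,\delta^{1/6}$, where
$c_p$ depends only on $p$.
\end{lemma}

\begin{proof}
Choose a shortest twisted chord, and let $Y$ be the word it encloses. No letter
occurs in $Y$ both transposed and untransposed, so the law of $Y$ is invariant
under $U(\ell)$. Put $\Theta(Y)=\E_H[HYH^\T]$. By cyclicity,
$\val(\pi,\tau)=\E\tr(\Theta(Y)W)$ for another word $W$. In view of
\eqref{eq:word}, it suffices to prove that
\[
  \E\|\Theta(Y)\|^2\le2y\,\delta^{1/3},\qquad y=\E\|Y\|^2.
\]

The operator $\Theta$ is self-adjoint. If $P=HH'$ is a product of two further
independent copies, then $\Theta^2(Y)=\E_P[PYP^\T]$. Therefore
\[
  \E\|\Theta(Y)\|^2=\E\tr\bigl(\Xi(P)P^\T\bigr),
  \qquad \Xi(X)=\E_Y[Y^*XY].
\]
The map $\Xi$ is equivariant, so it is scalar on each $\M_b$. Schur's lemma gives
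$\E Y^*Y=\E YY^*=y$, and Cauchy--Schwarz then bounds these scalars by $y$ in
modulus. Thus
\begin{equation}
  \E\|\Theta(Y)\|^2\le y\sum_b\bigl|\E\tr(P_bP_b^\T)\bigr|.
  \label{eq:theta-sum}
\end{equation}

Put $w_b'=\E\|P_b\|^2$, so that $\sum_bw_b'\le1$. For every matrix $X$,
\[
  \E|\langle X,P\rangle|^2=\E|\langle XH',H\rangle|^2\le\delta\|X\|^2.
\]
Hence $w_b'\le\delta d_b^2$. The bilinear form $\E[\tr(XP)\tr(X'P)]$ on $\M_b$ is
invariant, so it equals $t_b\tr(XX')$ for a scalar $t_b$ with $|t_b|D_b\le w_b'$.
Expanding $P_b$ in a Hermitian orthonormal basis shows that
$\E\tr(P_bP_b^\T)$ is $t_b$ times the trace of transposition on $\M_b$.

Transposition commutes with $\iota$ and has trace $d_b$ on $\End(V_b)$. By
\eqref{eq:iota}, $\iota_b$ maps $\End(V_b)$ bijectively onto
$\M_0\oplus\cdots\oplus\M_b$. The trace on $\M_b$ is therefore $d_b-d_{b-1}$, and
\[
  \bigl|\E\tr(P_bP_b^\T)\bigr|\le\frac{w_b'}{d_b+d_{b-1}}\le\frac{w_b'}{d_b}.
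\]
Since $d_b\ge b+1$ for every multipole, at most $R$ indices satisfy $d_b\le R$.
The sum in \eqref{eq:theta-sum} is thus at most $R^{-1}+\delta R^2$. Take
$R=\delta^{-1/3}$.
\end{proof}

\begin{proposition}
\label{prop:criterion}
For every $1$-Lipschitz function $f$, the variances of $\tr f(H)$ and
$\tr f(H^{\mathrm O})$ are at most $2\delta$. Suppose that $\delta\to0$ and that
$\val(\pi)$ converges for every $\pi$. Then $\ESD(H)$ and $\ESD(H^{\mathrm O})$
converge weakly in probability to the unique symmetric law with even moments
$\sum_{\pi\in\mathcal P_p}\lim\val(\pi)$.
\end{proposition}

\begin{proof}
By the Hoffman--Wielandt inequality, $|\tr f(X)-\tr f(X')|\le\|X-X'\|$ for
Hermitian $X,X'$. Both $H$ and $H^{\mathrm O}$ are $\sqrt{2\delta}$-Lipschitz
functions of a standard Gaussian vector. The Gaussian Poincar\'e inequality gives
the variance bound.

Odd moments have mean zero. By \eqref{eq:orthogonal-wick} and
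Lemma~\ref{lem:twisted}, the expected even moments of the two matrices have the
same limits. These are at most $(2p-1)!!$, so Carleman's criterion applies and
the expected ESDs converge. The variance bound upgrades this to convergence in
probability.
\end{proof}

\section{Concentration of the Casimir operator}
\label{sec:casimir}

We return to the embedded ensemble. Let $Y^{(r)}=X_1\cdots X_r$ be a product of
independent copies of $H$, and write
\[
  \langle f(\Delta)\rangle_r=\E\langle Y^{(r)},f(\Delta)Y^{(r)}\rangle.
\]
Since $\E\|Y^{(r)}\|^2=1$, this is an average against a probability measure on
the numbers $C_b$. For $r=1$ its weights are the $w_b$.

\begin{lemma}
\label{lem:one-factor}
For all admissible $k,m,\ell$,
\[
  g:=\langle\Delta\rangle_1
  =\frac{k(\ell-\eps)(\ell+\eps m)}{\ell+\eps(m-k)},
  \qquad
  \langle(\Delta-g)^2\rangle_1\le\frac{g^2}h.
\]
\end{lemma}

\begin{proof}
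By Lemma~\ref{lem:channel}, the operator in \eqref{eq:iota} has trace $Z_j$ for
$1\le j\le m$. This also holds for $j=0$, with $Z_0=1$. Put
\[
  e_j=C_j\frac{Z_{j-1}}{Z_j}=\frac{j^2(m-j+1)}{\ell+\eps(m-j)},\qquad e_0=0.
\]
Adding one or two factors to the product for $\Gamma$ gives
\[
  \langle C_k-\Delta\rangle_1=e_k,\qquad
  \langle(C_k-\Delta)(C_{k-1}-\Delta)\rangle_1=e_ke_{k-1}.
\]
For $k=1$ the second identity holds because the measure is supported on
$\{C_0,C_1\}$. Let
\[
  g_j=C_j-e_j=\frac{j(\ell-\eps)(\ell+\eps m)}{\ell+\eps(m-j)}.
\]
The mean of $\Delta$ is $g_k$, and its variance is
\[
  e_ke_{k-1}+(C_k-C_{k-1})e_k-e_k^2=e_k(g_k-g_{k-1}).
\]
Substitution yields
\[
  \frac{e_k(g_k-g_{k-1})}{g_k^2}
  =\frac{m-k+1}{(\ell-\eps)\bigl(\ell+\eps(m-k+1)\bigr)}.
\]
The denominator is $h(\ell+m-k+1)$ for bosons and $(\ell+1)(h+k-1)$ for fermions.
In both cases the ratio is at most $1/h$.
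\end{proof}

To pass to products, we exchange the roles of two families of chords. Let $G$ be
an independent embedded ensemble of rank $j$, with map $\Phi_j$ and weights
$w_b^{(j)}$. Averaging $\tr(Y^{(r)*}GY^{(r)}G)$ first over $G$, or first over the
$X_i$, gives
\begin{equation}
  \langle\Phi_j\rangle_r=\sum_{b\le j}w_b^{(j)}\theta_b^r.
  \label{eq:duality}
\end{equation}
Taking $j=k$ and using $0\le\Phi\le1$, we obtain
\begin{equation}
  \E\|\Phi(Y^{(r)})\|^2\le\langle\Phi\rangle_r\le Q\qquad(r\ge1).
  \label{eq:Q-bound}
\end{equation}

\begin{proposition}
\label{prop:crossing}
Under the hypotheses of Theorem~\ref{thm:main}, for every fixed $r\ge1$,
\[
  \E\|\Phi(Y^{(r)})-q^rY^{(r)}\|^2\longrightarrow0.
\]
\end{proposition}

\begin{proof}
\emph{The case $q=0$.} Chebyshev's inequality, Lemma~\ref{lem:one-factor} and
\eqref{eq:basic} give $Q\le e^{-sg/2}+4/h$. For bosons, $s\ge k/C_m$ and
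$g\ge kh$, so $sg\ge\lambda/2$. For fermions,
\begin{equation}
  s=\frac1{\ell+1}\sum_{n=m-k+1}^m\Bigl(\frac1n+\frac1{\ell+1-n}\Bigr)
  \ge\frac k{\ell+1}\Bigl(\frac1m+\frac1{h+k}\Bigr).
  \label{eq:s-lower}
\end{equation}
Here $g=k(\ell+1)h/(h+k)$ and $\lambda=k^2(1/m+1/h)$. Thus $sg\ge\lambda/4$ if
$k\le h$, and $sg\ge h/4$ if $k>h$. For both statistics $Q\to0$, and
\eqref{eq:Q-bound} applies.

\emph{The case $q>0$.} Now $\lambda$ is bounded. It follows that $k/m\to0$, and
for fermions also $k/h\to0$. Hence $\lambda/k\to0$, and $C_n\sim C_m$ uniformly
for $m-k\le n\le m$. Moreover,
\begin{equation}
  g\sim k\ell,\qquad s\sim k/C_m,\qquad sg\sim\lambda,\qquad
  sC_1\sim g/C_m\sim\lambda/k.
  \label{eq:asymptotics}
\end{equation}
Since $sC_1\to0$ and $C_2/C_1\to2$, we have
\begin{equation}
  \theta_1\to1,\qquad 1-\theta_2\sim2(1-\theta_1).
  \label{eq:theta12}
\end{equation}

Write $[r]_\theta=1+\theta+\cdots+\theta^{r-1}$. Because $\Phi_1=1-\Delta/C_m$,
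equation \eqref{eq:duality} with $j=1$ gives
\[
  \langle\Delta\rangle_r=C_m(1-Z_1^{-1})(1-\theta_1^r)=[r]_{\theta_1}\,g.
\]
As $Z_1\to\infty$, we conclude that $\langle\Delta\rangle_r\sim rg$ and
$C_m(1-\theta_1)\sim g$.

Next use $j=2$, for which $\Phi_2=(1-\Delta/C_m)(1-\Delta/C_{m-1})$. For a number
$x$ independent of $r$,
\[
  \langle\Delta^2\rangle_r
  =x(1-\theta_1^r)-C_mC_{m-1}w_2^{(2)}(1-\theta_2^r).
\]
Subtracting $[r]_{\theta_1}$ times the same identity for $r=1$ removes $x$:
\begin{align*}
  \langle\Delta^2\rangle_r
  &=[r]_{\theta_1}\langle\Delta^2\rangle_1
  +C_mC_{m-1}w_2^{(2)}(1-\theta_2)\bigl([r]_{\theta_1}-[r]_{\theta_2}\bigr)\\
  &\le r\Bigl(1+\frac1h\Bigr)g^2
  +\binom r2C_mC_{m-1}(1-\theta_2)(\theta_1-\theta_2).
\end{align*}
By \eqref{eq:theta12}, the last line is $(r^2+o(1))g^2$. Therefore
$\langle(\Delta/g-r)^2\rangle_r\to0$.

If $C_b=(r+o(1))g$, then \eqref{eq:asymptotics} shows that the ratios $C_b/C_n$
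in $\theta_b$ tend to zero uniformly, and that their sum is $r\lambda+o(1)$.
Hence $\theta_b\to q^r$ for these $b$, which carry all but $o(1)$ of the mass.
Since $0\le\theta_b\le1$, it follows that $\langle(\Phi-q^r)^2\rangle_r\to0$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $p$ that $\val(\pi)\to q^{\cro(\pi)}$. A shortest chord
of $\pi$ encloses no complete chord. Its interior is therefore a product $Y$ of
$r$ distinct letters, one for each chord that crosses it. Let $\pi'$ be the
diagram with this chord deleted. For a word $W$ of length at most $2p$,
\[
  \val(\pi)=\E\tr(\Phi(Y)W),\qquad \val(\pi')=\E\tr(YW).
\]
If $r=0$, these are equal. Otherwise Cauchy--Schwarz, \eqref{eq:word} and
Proposition~\ref{prop:crossing} give $\val(\pi)=q^r\val(\pi')+o(1)$. This
completes the induction. Finally, $\delta=1/Z_k\le1/(h+1)\to0$, so
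Proposition~\ref{prop:criterion} applies.
\end{proof}

By \eqref{eq:Q-bound}, the same induction gives the semicircle law along any
sequence with $Q\to0$ and $Z_k\to\infty$. We use this twice below.

\begin{proof}[Proof of Corollary~\ref{cor:ergodic}]
Equation \eqref{eq:Z} gives
\[
  \max(k,h)<Z_k\le\binom{h+k}k(h+1)^k.
\]
Thus $Z_k\to\infty$ exactly when $k+h\to\infty$. Sufficiency follows from
Proposition~\ref{prop:criterion}. For necessity, take $f(x)=x$ and note that
$\Var(\tr H)=1/Z_k$ and $\Var(\tr H^{\mathrm O})=2/Z_k$.
\end{proof}

\section{The boundary cases}

\subsection{Bosons in finitely many levels}

\begin{lemma}
\label{lem:heat}
For bosons, $\sup_b|\theta_b-e^{-sC_b}|\le\eta$, where $\eta=1/(sC_{m-k+1})$.
\end{lemma}

\begin{proof}
Put $t=sC_b$. If $b>m-k$, then $\theta_b=0$ and $t\ge1/\eta$, so
$e^{-t}\le\eta$. Otherwise the numbers $x_n=C_b/C_n$ lie in $[0,1]$, have sum
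$t$, and are at most $\eta t$. Replacing the factors $1-x_n$ by $e^{-x_n}$ one at
a time gives
\[
  |\theta_b-e^{-t}|\le\sum_n\frac{x_n^2}2e^{-(t-x_n)}
  \le\frac e2\,\eta t^2e^{-t}\le\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}\textup{(ii)}]
Since $k\to\infty$, we have $Z_k\to\infty$. Suppose first that $\beta<\infty$.
Then $ms\to\beta$ and $\eta\le C_m/(kC_{m-k+1})\to0$.

Let $\rho$ be the representation of $U(\ell)$ on $V_m$. Let $U$ be Brownian
motion on $U(\ell)$ at time $s$, with generator acting in a representation as
$-\frac12\sum E_{ij}E_{ji}$. Then
\[
  \E[\rho(U)Y\rho(U)^*]=e^{-s\Delta}Y.
\]
With probability tending to one, $U=\exp(i\sqrt s\,G)$, where $G$ converges in
distribution to an $\ell\times\ell$ GUE matrix with $\E|G_{ij}|^2=1$.

Replace the two letters of each chord $c$, one chord at a time, by $\rho(U_c)$
and $\rho(U_c)^*$, with independent copies $U_c$. Each replacement changes the
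value by an expression
\[
  \E\tr\bigl((\Phi-e^{-s\Delta})(Y)\,W\bigr),
\]
where $Y$ and $W$ are words. By Lemma~\ref{lem:heat} and \eqref{eq:word}, this is
$O_p(\eta)$. Hence
\[
  \val(\pi)=\E\tr\rho(U_\pi)+o(1),
\]
where $U_\pi$ is the word with $U_c$ at the left end of $c$ and $U_c^{-1}$ at its
right end.

Apply the Baker--Campbell--Hausdorff formula to $U_\pi$. The linear terms cancel,
as do the commutators belonging to noncrossing pairs. What remains is
\[
  \log U_\pi=-s\sum_{c<c'}(K_\pi)_{cc'}[G_c,G_{c'}]+O_{\Pp}(s^{3/2}).
\]

If $L_m$ is skew-Hermitian and $mL_m\to L$, then
\[
  \tr\rho(e^{L_m})\longrightarrow\int e^{\langle u,Lu\rangle}\,du,
\]
with $du$ the uniform probability on the unit sphere. To see this, diagonalize
$L_m$. The occupation numbers divided by $m$ become uniform on the simplex, which
is the law of $(|u_i|^2)_i$. Normalized characters are bounded by one, and the
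GUE is unitarily invariant. Consequently,
\[
  \val(\pi)\longrightarrow
  \E\exp\Bigl(-\beta\sum_{c<c'}(K_\pi)_{cc'}[G_c,G_{c'}]_{11}\Bigr),
\]
where the $G_c$ are now independent GUE matrices.

For $2\le j\le\ell$, put $z_j=((G_c)_{j1})_{c\le p}$. These are $h$ independent
standard complex Gaussian vectors, and the exponent equals
$-\beta\sum_jz_j^*K_\pi z_j$. Since $K_\pi$ is skew-Hermitian, the expectation is
$\det(I+\beta K_\pi)^{-h}$. Proposition~\ref{prop:criterion} finishes the case
$\beta<\infty$.

Now let $\beta=\infty$. For independent ensembles $X,X'$ of ranks $j,j'$, put
$Q(j,j')=\E\tr(XX'XX')$. This is symmetric in $j,j'$. It is nonincreasing in
$j'$, because the eigenvalues of $\Phi_{j'}$ are nonincreasing in $j'$. Fix
$\alpha\in(0,1)$ and put $j=\lfloor\alpha m\rfloor$. By the first part,
\[
  \limsup Q=\limsup Q(k,k)\le\lim Q(j,j)
  =\Bigl(1+\frac{\alpha^2}{(1-\alpha)^2}\Bigr)^{-h}.
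\]
Letting $\alpha\uparrow1$ gives $Q\to0$, and hence the semicircle law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}\textup{(iv)}]
In \eqref{eq:H-iota} the prefactor tends to one. Regard $V_m$ as a subspace of
$(\C^\ell)^{\otimes m}$. Then $\iota_k(v)$ is the compression to $V_m$ of the
average of $v$ acting on a $k$-tuple of distinct tensor factors. This average
commutes with permutations of the factors. Among $p$ independent tuples, two
overlap with probability $O(1/m)$. Therefore, in operator norm,
\[
  \iota_k(v)^p=\iota_{kp}(\Pi\,v^{\otimes p}\,\Pi)+O(1/m),
\]
where $\Pi$ is the projection onto $V_{kp}$. The map $\iota_{kp}$ preserves
normalized traces, and Schur's lemma gives
$\int|u^{\otimes kp}\rangle\langle u^{\otimes kp}|\,du=\Pi/d_{kp}$. Hence
\[
  \tr\iota_k(v)^p\longrightarrow
  \int\langle u^{\otimes k},vu^{\otimes k}\rangle^p\,du.
\]
The limiting law has compact support, so the ESD converges weakly.
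\end{proof}

\subsection{Finitely many particles or holes}

\begin{lemma}
\label{lem:dilute}
Fix $m$ and let $\ell\to\infty$. Give each chord $c$ of $\pi$ an independent
embedded ensemble of fixed rank $k_c\in[m]$. The value of the diagram tends to
the probability that crossing chords receive disjoint sets, when the sets $F_c$
are independent uniform $k_c$-subsets of $[m]$.
\end{lemma}

\begin{proof}
Expand the trace over occupation states $S$, and let the word act from right to
left. Chord $c$ first applies $A_{I_c}^*A_{J_c}$ and later applies
$A_{J_c}^*A_{I_c}$. Its normalization is asymptotic to
$\binom m{k_c}\binom\ell{k_c}$.

Given $S$ and all the $I_c$, boundedly many choices of the $J_c$ contribute, each
by a bounded amount. Up to an error $O(1/\ell)$, we may therefore assume that all
levels in $S,I_1,\ldots,I_p$ are distinct.

Label the $m$ particles. Choosing $J_c$ then amounts to choosing a set $F_c$ of
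$k_c$ labels. Keep a stack of levels for each label, with its occupied level on
top. The first operator of $c$ pushes the levels of $I_c$ onto the stacks in
$F_c$. The second pops them if they are all on top, and otherwise annihilates the
state.

All pops succeed exactly when crossing chords have disjoint sets $F_c$. In that
case the final state is $S$. Its coefficient is one, since for fermions a
replacement and its reverse carry the same sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}\textup{(i), (iii) and (v)}]
Part (i) follows from Lemma~\ref{lem:dilute} and
Proposition~\ref{prop:criterion}. In part (iii), $Z_k\to\infty$ and
\eqref{eq:fermion-weights} gives
\[
  Q\le w_0+\theta_1\le\frac1{Z_k}+\frac h{h+k}\longrightarrow0.
\]

In part (v), $m\sim\ell$, $D_b\sim\ell^{2b}/b!^2$ and $Z_k\to\binom{h+k}k$. Hence
\eqref{eq:fermion-weights} gives
\[
  w_b\longrightarrow\omega_b:=\binom kb\binom hb\Big/\binom{h+k}k.
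\]
Exchanging particles and holes identifies $\End(V_m)$ with $\End(V_h)$. This
identification preserves products, traces, adjoints, transposes and each $\M_b$.
We may thus regard $H$ as an invariant Gaussian matrix on $V_h$.

For $1\le b\le\min(h,k)$, let $H^{(b)}$ be independent embedded ensembles of rank
$b$ on $V_h$. Apply \eqref{eq:Z} and \eqref{eq:fermion-weights} with $h$
particles and rank $b$. They show that the weight of $H^{(b)}$ on $\M_b$ tends to
one, and that its covariance operator tends to zero in norm. Put
\[
  H'=\sum_{b\ge1}\sqrt{\omega_b}\,H^{(b)},\qquad
  \widetilde H=\sqrt{\omega_0}\,\xi+H',
\]
where $\xi$ is an independent standard Gaussian scalar. The weights
$\widetilde w_b$ of $\widetilde H$ also tend to $\omega_b$. Building $H$ and
$\widetilde H$ from the same vectors $G_b$ gives
\[
  \E\|H-\widetilde H\|^2
  =\sum_b\bigl(\sqrt{w_b}-\sqrt{\widetilde w_b}\bigr)^2\longrightarrow0.
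\]
By the Hoffman--Wielandt inequality, it suffices to treat $\widetilde H$ and
$\widetilde H^{\mathrm O}=\sqrt{2\omega_0}\,\xi+(H')^{\mathrm O}$.

Lemma~\ref{lem:dilute} and Proposition~\ref{prop:criterion} show that the ESDs of
$H'$ and $(H')^{\mathrm O}$ tend to $\kappa_\omega$, with
$\omega(F)=\omega_{|F|}/\binom h{|F|}$. The scalar term supplies the stated
translation.
\end{proof}

\section{The extreme eigenvalues}

In this section the particles are fermions. Write $H=\sum_a\xi_aT_a$, where $T_a$
is a fixed multiple of $\iota_k(e_a)$ and $(e_a)$ is a Hermitian orthonormal
basis of $\mathcal K=\End(V_k)$. Consider the self-adjoint operator
\[
  M=\sum_{a,a'}T_aT_{a'}\otimes|e_{a'}\rangle\langle e_a|
  \qquad\text{on }V_m\otimes\mathcal K.
\]

\begin{lemma}
\label{lem:fock}
For every $p\ge1$, $\E\tr H^{2p}\le4^p(1+p\|M\|_\op)^p$.
\end{lemma}

\begin{proof}
On the symmetric Fock space over $\mathcal K$, realize $\xi_a$ as $b_a+b_a^*$ in
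the vacuum state. Put $B=\sum_aT_a\otimes b_a^*$. Since $\sum_aT_a^2=1$, the
commutation relations give
\[
  B^*B=1+\sum_{a,a'}T_aT_{a'}\otimes b_{a'}^*b_a.
\]
On the $j$-particle sector, the last term is a sum of $j$ copies of $M$. Thus $B$
has norm at most $(1+p\|M\|_\op)^{1/2}$ on each sector with $j<p$.

The matrix $\E H^{2p}$ is the vacuum expectation of $(B+B^*)^{2p}$. At most $4^p$
words contribute, and none of them passes beyond the $p$-particle sector.
\end{proof}

\begin{lemma}
\label{lem:minuscule}
We have $\|M\|_\op^4\le Q$.
\end{lemma}

\begin{proof}
The group $U(\ell)$ acts on $\mathcal K$ by matrices that are real orthogonal in
the basis $(e_a)$, and the $T_a$ transform by the same matrices. Hence $M$
commutes with the action on $V_m\otimes\mathcal K$.

Every irreducible component of this space has a highest weight in
$\mathbb Z^\ell$ with coordinate sum $m$. Among dominant integer weights with
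this sum, $(1^m,0^{\ell-m})$ is the least in the dominance order. It is therefore
a weight of every component, together with its $\binom\ell m=d$ permutations;
see~\cite{FH}. Each eigenvalue of $M$ thus has multiplicity at least $d$.
It follows that
\[
  \|M\|_\op^4\le\frac{\Tr M^4}d
  =\E\tr(X_1X_4X_2X_1\,X_3X_2X_4X_3)
  =\E\|\Phi(X_2X_4)\|^2.
\]
The right side is at most $Q$ by \eqref{eq:Q-bound}.
\end{proof}

\begin{lemma}
\label{lem:Q-exp}
We have $Q\le5\exp(-\min(\lambda,h)/32)$.
\end{lemma}

\begin{proof}
Put $t=\min(k,h)$, so that $t\le\ell/2$ and $t\ge\min(\lambda,h)/2$. Since
\[
  D_b=\binom{\ell+1}b^2\frac{\ell+1-2b}{\ell+1},
\]
equation \eqref{eq:fermion-weights} gives, for $b+1\le t/4$,
\[
  \frac{w_{b+1}}{w_b}
  =\frac{(\ell+1-b)^2}{(b+1)^2}\,\frac{\ell-1-2b}{\ell+1-2b}\,
  \frac{(k-b)(h-b)}{(m-b)(\ell-k-b)}
  \ge\frac{(k-b)(h-b)}{3(b+1)^2}\ge2.
\]
Consequently,
\[
  \sum_{b\le t/8}w_b\le2^{2-t/8}\le4e^{-\min(\lambda,h)/32}.
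\]
For a multipole $b>t/8$, we have $C_b\ge b(\ell+1)/2$. By \eqref{eq:s-lower},
\[
  sC_b\ge\frac{tk}{16}\Bigl(\frac1m+\frac1{h+k}\Bigr)
  \ge\frac{\min(\lambda,h)}{32}.
\]
Use $\theta_b\le1$ in the first range and $\theta_b\le e^{-sC_b}$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Take $p=\lceil\log^2d\rceil$. Lemmas~\ref{lem:minuscule} and~\ref{lem:Q-exp} give
\[
  p\|M\|_\op\le2p(\log d)^{-300/128}\longrightarrow0.
\]
For fixed $x>2$, Lemma~\ref{lem:fock} and Markov's inequality then yield
\[
  \Pp(\|H\|_\op>x)\le
  d\Bigl(\frac{4(1+p\|M\|_\op)}{x^2}\Bigr)^p\longrightarrow0.
\]
The hypothesis forces $\lambda,h\to\infty$. It also forces $m\to\infty$, since
$\lambda\le m+m^2$. By Theorem~\ref{thm:main}, the ESD tends to the semicircle
law. Hence, with probability tending to one, there are eigenvalues in any given
neighborhoods of $-2$ and $2$.
\end{proof}

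\section{Two questions}

For $q<1$, the support of $\nu_q$ ends at $\pm2/\sqrt{1-q}$.
Theorem~\ref{thm:edge} shows that the extreme eigenvalues reach these points
only in a range where $q=0$. For bounded $\lambda$, the factor $p$ in
Lemma~\ref{lem:fock} is too costly. Do the extreme eigenvalues converge to the
endpoints throughout the transition, for fermions at a fixed filling fraction?

The laws $\mu_{h,\beta}$ are given here by their moments. They are Gaussian at
$\beta=0$ and semicircular at $\beta=\infty$, and they tend to $\nu_q$ when
$h\to\infty$ with $e^{-h\beta^2}\to q>0$. Apart from Wegner's case in
Remark~\ref{rem:laws}, we know no formula for their densities when
$0<\beta<\infty$. Is there one at $\beta=1$ for every $h$?

\end{document}
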